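\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ca}{\mathcal A}\newcommand{\cc}{\mathcal C}\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}\newcommand{\ch}{\mathcal H}\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}\newcommand{\cp}{\mathcal P}\newcommand{\cq}{\mathcal Q}
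\newcommand{\cR}{\mathcal R}\newcommand{\cs}{\mathcal S}\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}\newcommand{\cv}{\mathcal V}\newcommand{\cz}{\mathcal Z}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Higgs construction and non-liftable objects]{Silting reduction, Higgs construction and non-liftable cluster-tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the quadruples for which the Higgs construction yields a Frobenius extriangulated category with a $d$-cluster-tilting subcategory. For these, and for $d\ge2$, we prove that the construction takes silting reduction to Calabi--Yau reduction whenever the latter is defined. No base field, Serre duality, Hom-finiteness or enhancement is needed. We then ask whether, for a Calabi--Yau quadruple, the theorem reaches every $d$-rigid object. It does for $d=2$. For every $d\ge5$ and over every field, we construct a $d$-cluster-tilting object which does not lift to a silting object. This disproves the liftability conjecture of Hanihara and Iyama.
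\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Silting reduction \cite{AI,IY} and Calabi--Yau reduction \cite{IYo} are two ways of making a triangulated category smaller. Iyama and Yang \cite{IY} showed that the Amiot--Guo--Keller (AGK) construction \cite{Am,Guo} carries the first to the second. Following the introduction of Higgs categories \cite{W1,KW}, Wu \cite{W2} extended this to $(d+1)$-Calabi--Yau quadruples $(\ct,\cs,\cm,\cp)$. Here $\cm$ is a silting subcategory of $\ct$, $\cp\subseteq\cm$ consists of the frozen objects, and $\cs$ is the subcategory written $\ct^{\mathsf{fd}}$ in \cite{W2}. He proved that the Higgs category $\ch\subseteq\ct/\cs$ is Frobenius, that $\cm$ is $d$-cluster-tilting in $\ch$, and that silting reduction at a functorially finite subcategory $\cq\subseteq\cm$ induces the Calabi--Yau reduction of $\ch$ at $\cq$.

The first two assertions have since been developed further. Fan and Wu \cite[Appendix A]{FW} replace the Calabi--Yau property by a relative Serre functor. For $\cp=0$ and in the dg setting, Tomonaga \cite{To} gives necessary and sufficient conditions, and both he and Hanihara \cite{Ha} recover a dg category from any of its $d$-cluster-tilting subcategories. See \cite{Ch} for a related correspondence for exact dg categories.

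Our aim is to find the exact hypotheses and the range of the reduction theorem. We introduce \emph{$(d+1)$-regular quadruples} (Definition \ref{def}), whose axioms are a relative, triangulated version of Tomonaga's conditions. They include all Calabi--Yau quadruples, but involve no field, Serre duality, Hom-finiteness or Krull--Schmidt property. Their Higgs categories are Frobenius with $d$-cluster-tilting subcategory $\cm$ (Theorem \ref{higgs}), and the axioms are also necessary (Theorem \ref{converse}).

Let $d\ge2$ and let $\cq=\add\cq$ be any subcategory of $\cm$. Put $\cR=\add(\cp\cup\cq)$ and
\[
\ch'_\cq=\{X\in\ch\mid \Hom(X,\cq[i])=0=\Hom(\cq,X[i])\text{ for }1\le i\le d-1\}.
\]
The Calabi--Yau reduction $\ch'_\cq/[\cq]$ is defined when $\ch'_\cq$ is Frobenius with projective-injective objects $\cR$. We give a criterion for this, and prove that \emph{whenever the reduction is defined, it is the Higgs category of the silting reduction $\cv=\ct/\thick\cq$} (Theorem \ref{main}). The proof goes through an intermediate quadruple in which $\cq$ is frozen, as in the following diagram.
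\[
\begin{tikzcd}[column sep=huge]
(\ct,\cs,\cm,\cp)\arrow[r,"\text{freezing}"]\arrow[d,"\text{Higgs}"']&
(\ct,\cs_\cq,\cm,\cR)\arrow[r,"\text{silting red.}"]\arrow[d,"\text{Higgs}"']&
(\cv,\cs_\cq,\cm,\cp)\arrow[d,"\text{Higgs}"']\\
\ch&\ch'_\cq\arrow[l,hook']\arrow[r]&\ch'_\cq/[\cq]
\end{tikzcd}
\]

In the Calabi--Yau case, $\ch$ can be reduced at any $d$-rigid object, so one would like the theorem to reach all of them. Suppose that $\cm/[\cp]$ has an additive generator. Then the theorem applies inside every silting subcategory containing $\cp$, and for $d=2$ this covers all rigid objects (Corollary \ref{range}). For larger $d$ it would cover all summands of $d$-cluster-tilting objects, provided these objects lift to silting objects. Hanihara and Iyama \cite[Section 1.2]{HI} showed that a lift need not exist in the fundamental domain. They conjectured that some lift always exists when $\ct=\per\Pi$, for a connective Calabi--Yau dg algebra $\Pi$ with finite-dimensional $H^0\Pi$.

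We show that \emph{this conjecture is false for every $d\ge5$, over every field} (Theorem \ref{counter}). The examples are Koszul dual to graded symmetric algebras, and use the stable autoequivalences discovered by Dugas \cite{Du}. Thus the reduction theorem does not extend to all $d$-rigid objects while $\ct$ is kept fixed. In the algebraic case, every $d$-cluster-tilting subcategory does lift once $\ct$ is allowed to change (Corollary \ref{change}). We do not settle liftability for $d=3,4$, and we do not treat presilting subcategories which lie in no silting subcategory.

\section{Preliminaries}

Categories are essentially small, and subcategories are full and closed under isomorphisms. We use the standard notations $\add$, $\thick$, $*$, and $[\cq]$ for the ideal of morphisms factoring through $\cq$. Presilting and silting subcategories are assumed to be closed under finite sums and summands. An extension closed subcategory of a triangulated category is extriangulated, and so is its quotient by a subcategory of projective-injective objects \cite{NP}.

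Let $\cm$ be a silting subcategory of a triangulated category $\ct$. Put
\[
\ct_{\le n}=\{X\mid\Hom(\cm,X[>n])=0\},\qquad \ct_{\ge n}=\{X\mid\Hom(X,\cm[>-n])=0\},
\]
and $\ct_{[m,n]}=\ct_{\ge m}\cap\ct_{\le n}$. By \cite[Proposition 2.8]{IY}, these form a bounded co-$t$-structure. In particular $\ct=\ct_{\ge n+1}*\ct_{\le n}$ and $\ct_{[m,n]}=\cm[-n]*\cdots*\cm[-m]$.

Write $hX$ for the $\cm$-module $\Hom(-,X)|_\cm$. For $X\in\ct_{\le0}$ there are triangles $X_1\to M_0\to X\to$ and $X_2\to M_1\to X_1\to$ with $M_i\in\cm$ and $X_i\in\ct_{\le0}$. They give a presentation $hM_1\to hM_0\to hX\to0$ and show that
\begin{equation}\label{yoneda}
\Hom(X,A)\simeq\Hom(hX,hA)\quad\text{if }X\in\ct_{\le0}\text{ and }\Hom(\cm,A[<0])=0.
\end{equation}

The next lemma is standard, cf.\ \cite{Am,IY}.

\begin{Lem}\label{roof}
Let $\cn$ be a triangulated subcategory of $\ct$ with $\cn=\cn_1*\cn_2$ and $\cn_1,\cn_2\subseteq\cn$. Suppose $\Hom(X,\cn_2)=0$. Then the kernel of $\Hom_\ct(X,Y)\to\Hom_{\ct/\cn}(X,Y)$ consists of the morphisms factoring through $\cn_1$. The map is surjective if also $\Hom(\cn_1[-1],Y)=0$.
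\end{Lem}
\begin{proof}
Every morphism from $X$ to an object of $\cn$ factors through $\cn_1$. This gives the kernel. It also shows that each morphism in $\ct/\cn$ is a roof $X\leftarrow X'\to Y$ in which $X'\to X$ has its cone in $\cn_1$. Under the last hypothesis, $X'\to Y$ extends to $X$.
\end{proof}

\subsection{Silting reductions}
Let $\cq$ be a presilting subcategory of $\ct$ and $\beta\colon\ct\to\cv=\ct/\thick\cq$ the projection. Put $\cz_\cq=\{X\mid\Hom(X,\cq[>0])=0=\Hom(\cq,X[>0])\}$. We make no finiteness assumption on $\cq$.

\begin{Lem}\label{red}
\begin{enumerate}
\item If $\Hom(X,\cq[>0])=0=\Hom(\cq,Y[>0])$, then $\beta$ induces bijections $\Hom_\ct(X,Y)/[\cq]\simeq\Hom_\cv(X,Y)$ and $\Hom_\ct(X,Y[i])\simeq\Hom_\cv(X,Y[i])$ for $i>0$.
\item If $X,Y\in\cz_\cq$, then every split monomorphism $\beta X\to\beta Y$ is the image of a split monomorphism $X\to Y\oplus Q$ with $Q\in\cq$.
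\end{enumerate}
\end{Lem}
\begin{proof}
(1) (Cf.\ \cite[Lemma 3.4]{IY}.) Apply Lemma \ref{roof} to $\cn=\thick\cq=\cn_{\ge0}*\cn_{\le-1}$, and use $\cn_{\ge0}=\cn_{\ge1}*\cq$.

(2) Lift the morphism and a retraction to $f$ and $r$. Then $1-rf=ba$ for some $a\colon X\to Q$, and $(f,a)$ is a split monomorphism.
\end{proof}

\begin{Lem}\label{image}
Let $\cq\subseteq\cR\subseteq\cm$ with $\cR=\add\cR$. Then $\beta\cm\simeq\cm/[\cq]$ is a silting subcategory of $\cv$, and $\beta\cR$ is closed under summands.
\end{Lem}
\begin{proof}
By Lemma \ref{red}, only the closure under summands needs a proof. Let $\beta K\in\add\beta\cm$. We change $K$, keeping $\beta K$, until it lies in $\cm$.

Suppose $K\in\ct_{\le n}$ with $n\ge1$, and take a triangle $M[-n]\to K\to K'\to$ with $M\in\cm$ and $K'\in\ct_{\le n-1}$. The first morphism vanishes in $\cv$, so $\beta K'\simeq\beta K\oplus\beta M[1-n]$. The inclusion of the second summand lifts to $\ct$, by Lemma \ref{red}(1) applied to $M$ and $K'[n-1]$. Replace $K$ by the cone of this lift, which lies in $\ct_{\le n-1}$.

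We may thus assume $K\in\ct_{[-n,0]}$. If $n\ge1$, take a triangle $K'\to K\to M[n]\to$ with $K'\in\ct_{[1-n,0]}$. Then $\beta K'\simeq\beta K\oplus\beta M[n-1]$. For $n\ge2$, lift the projection onto the second summand and replace $K$ by the cocone of the lift, which lies in $\ct_{[1-n,0]}$. For $n=1$, Lemma \ref{red}(2) shows that $\beta K$ is the image of a summand of $K'\oplus Q\in\cm$.

Finally, if $M\in\cm$ and $\beta M\in\add\beta\cR$, then $1_M$ factors through $\cR$. Hence $M\in\cR$.
\end{proof}

\section{The AGK and Higgs constructions for regular quadruples}

Let $d\ge1$. Let $\cm$ be a silting subcategory of $\ct$, let $\cp=\add\cp\subseteq\cm$, and let $\cs$ be a triangulated subcategory of $\ct$.

\begin{Def}\label{def}
The quadruple $(\ct,\cs,\cm,\cp)$ is \emph{$(d+1)$-regular} if the following hold.
\begin{itemize}
\item[(R1)] $\Hom(\cp,\cs)=0=\Hom(\cs,\cp)$.
\item[(R2)] $\cs$ has a bounded $t$-structure $(\cs^{\le0},\cs^{\ge0})$ whose heart $\ca$ satisfies $\Hom(\cm,\ca[i])=0$ for $i\ne0$ and $\Hom(\ca,\cm[i])=0$ for $i\neq d+1$.
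\item[(R3)] For each $M\in\cm$ there are $A,A'\in\ca$ such that
\[
hA\simeq(\cm/[\cp])(-,M)\quad\text{and}\quad\Hom(A'[-d-1],-)|_\cm\simeq(\cm/[\cp])(M,-).
\]
\end{itemize}
\end{Def}

\begin{Rem}\label{rem}
(1) The definition is self-dual, with $\ca$ replaced by $\ca[-d-1]$. The subcategory $\cs$ is thick, because a bounded $t$-structure forces idempotents to split \cite{LC}.

(2) Assume (R1) and let $\cq=\add\cq\subseteq\cp$. Passing to $\cv=\ct/\thick\cq$ changes neither $\cm/[\cp]$ nor the morphisms to and from objects of $\cs$. By Lemma \ref{image}, $(\ct,\cs,\cm,\cp)$ is therefore regular if and only if $(\cv,\cs,\beta\cm,\beta\cp)$ is.
\end{Rem}

\begin{Ex}\label{cy}
Let $k$ be a field and $D$ the $k$-dual. A \emph{$(d+1)$-Calabi--Yau triple} $(\cu,\cs,\cm)$ \cite[Section 5]{IY} consists of a Hom-finite Krull--Schmidt triangulated category $\cu$, a triangulated subcategory $\cs$ with bifunctorial isomorphisms
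\begin{equation}\label{serre}
D\Hom(X,Y)\simeq\Hom(Y,X[d+1])\qquad(X\in\cs,\ Y\in\cu),
\end{equation}
and a silting subcategory $\cm$. One requires that $\cm$ be a dualizing $k$-variety and that $(\cm[<0]^\perp,\cm[>0]^\perp)$ be a $t$-structure whose co-aisle lies in $\cs$. The quotient $\cu/\cs$ is then $d$-Calabi--Yau \cite[Section 5]{IY}.

By \eqref{serre}, this $t$-structure restricts to a bounded one on $\cs$ which satisfies (R2). Truncating the cone of a presentation shows that each finitely presented $\cm$-module is of the form $hA$ with $A\in\ca$. This applies to $\cm(-,M)$ and to $D\cm(M,-)$, which gives (R3). So $(\cu,\cs,\cm,0)$ is regular.

A Calabi--Yau quadruple in the sense of \cite{W2} satisfies (R1) and \eqref{serre}, and it induces a Calabi--Yau triple on $\ct/\thick\cp$ \cite[Section 3]{W2}. By Remark \ref{rem}(2), it is regular.
\end{Ex}

\begin{Ex}
Let $\Gamma$ be a Noetherian ring of finite global dimension, $e$ an idempotent and $\bar\Gamma=\Gamma/\Gamma e\Gamma$. Suppose that, for each finitely generated left or right $\bar\Gamma$-module $L$, the module $\Ext^i_\Gamma(L,\Gamma)$ vanishes for $i\ne d+1$ and is annihilated by $e$ for $i=d+1$. Let $\cs$ consist of the complexes with cohomology in $\md\bar\Gamma$. Then $(\cd^b(\md\Gamma),\cs,\add\Gamma,\add e\Gamma)$ is regular. The ring $\Gamma$ need not contain a field.
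\end{Ex}

\subsection{The relative cluster category and the Higgs category}
Let $(\ct,\cs,\cm,\cp)$ be $(d+1)$-regular. As in \cite{W2}, its \emph{relative cluster category} is $\cc=\ct/\cs$, with projection $\tau$. Its \emph{Higgs category} and its \emph{fundamental domain} are
\[
\ch=\{X\in\cc\mid\Hom(X,\cp[>0])=0=\Hom(\cp,X[>0])\},\qquad\cf=\cz_\cp\cap\ct_{[1-d,0]}.
\]
By (R1), $\tau$ is bijective on morphisms to and from shifts of $\cp$. Hence $\tau^{-1}\ch=\cz_\cp$. The arguments below adapt the fundamental domain method of \cite{Am,IY}.

\begin{Lem}\label{hom}
Let $X\in\ct_{\le0}$. The map $\Hom_\ct(X,Y)\to\Hom_\cc(X,Y)$ is injective for $Y\in\ct_{\ge-d}$ and bijective for $Y\in\ct_{\ge1-d}$.
\end{Lem}
\begin{proof}
By (R2), $\Hom(\ct_{\le0},\cs^{\ge1})=0=\Hom(\cs^{\le0},\ct_{\ge-d})$. Apply Lemma \ref{roof} to $\cs=\cs^{\le0}*\cs^{\ge1}$.
\end{proof}

\begin{Lem}\label{trunc}
\begin{enumerate}
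\item The functor $h$ gives an exact equivalence $\ca\simeq\md(\cm/[\cp])$, and $\cp$ is functorially finite in $\cm$.
\item If $\Hom(\cp,X[>0])=0$, there is a morphism $X'\to X$ with $X'\in\ct_{\le0}$ and cone in $\cs^{\ge1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) On $\ca$, the functor $h$ is exact by (R2) and fully faithful by \eqref{yoneda}. Its values are finitely presented $\cm$-modules vanishing on $\cp$. By (R3) and exactness, all finitely presented $\cm/[\cp]$-modules occur. In particular $(\cm/[\cp])(-,M)$ is finitely presented over $\cm$, so $[\cp](-,M)$ is finitely generated. This yields a right $\cp$-approximation of $M$. Left approximations exist by duality.

(2) Suppose $X\in\ct_{\le n}$ with $n\ge1$. By (1), $h(X[n])\simeq hA$ for some $A\in\ca$. By \eqref{yoneda} this isomorphism comes from a morphism $X\to A[-n]$. Its cocone lies in $\ct_{\le n-1}$ and satisfies the hypothesis, by (R1). Conclude by induction and the octahedral axiom.
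\end{proof}

\begin{Thm}\label{higgs}
The functor $\tau$ induces an equivalence $\cf\simeq\ch$. The category $\ch$ is Frobenius extriangulated with projective-injective objects $\cp$. Moreover $\cm$ is $d$-cluster-tilting in $\ch$: it is functorially finite, and for $X\in\ch$ we have
\[
X\in\cm\iff\Hom_\cc(X,\cm[i])=0\ \ (0<i<d)\iff\Hom_\cc(\cm,X[i])=0\ \ (0<i<d).
\]
\end{Thm}
\begin{proof}
Full faithfulness is Lemma \ref{hom}. By the dual of Lemma \ref{trunc}(2), every object of $\ch$ is represented by some $X\in\cz_\cp\cap\ct_{\ge0}$. The object $X'$ of Lemma \ref{trunc}(2) then lies in $\cz_\cp$ and in $\cs^{\ge2}*\ct_{\ge0}$. The latter is contained in $\ct_{\ge1-d}$, because $\ca\subseteq\ct_{\ge-d-1}$. Hence $X'\in\cf$.

Clearly $\ch$ is extension closed and the objects of $\cp$ are projective and injective in it. Each $X\in\cf$ has a right $\cm$-approximation, and therefore a right $\cp$-approximation $P\to X$. Its cocone lies in $\cz_\cp$. So $\ch$ has enough projectives. Each projective is a summand in $\cf$ of an object of $\cp$, hence lies in $\cp$. We also see that $\cm$ is contravariantly finite in $\ch$.

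For $X\in\cf$, Lemma \ref{hom} gives $\Hom_\cc(X,\cm[i])=\Hom_\ct(X,\cm[i])$ for $i<d$, while $\Hom_\ct(X,\cm[\ge d])=0$. Thus the second condition in the display says that $X\in\ct_{[0,0]}=\cm$. The remaining assertions are dual.
\end{proof}

\subsection{The converse}
By Lemma \ref{hom} and Theorem \ref{higgs}, the functor $\tau$ satisfies the hypotheses of the next theorem. So these hypotheses characterize regular quadruples. For $\cp=0$ in the dg setting, see \cite{To,Ha}.

\begin{Thm}\label{converse}
Let $\cm\subseteq\ct$ be silting, $\cp=\add\cp\subseteq\cm$, and $F\colon\ct\to\cc'$ a triangle functor. Put $\ch'=\{X\in\cc'\mid\Hom(X,F\cp[>0])=0=\Hom(F\cp,X[>0])\}$. Assume that
\begin{itemize}
\item[(a)] $F$ is bijective on $\Hom(M,M'[i])$ for $M,M'\in\cm$ and $i<d$;
\item[(b)] $\ch'$ is Frobenius with projective-injective objects $F\cp$, contains $F\cm$ as a $d$-cluster-tilting subcategory, and generates $\cc'$ as a triangulated category.
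\end{itemize}
Then $(\ct,\ker F,\cm,\cp)$ is $(d+1)$-regular and $F$ induces an equivalence $\ct/\ker F\simeq\cc'$.
\end{Thm}
\begin{proof}
Since $\Hom(\cm,\cm[d])=0$, the five lemma shows that the conclusion of Lemma \ref{hom} holds for $F$. In the same way $F$ is bijective on morphisms to and from shifts of $\cp$, which gives (R1). Put $\ca=\ker F\cap\ct_{[-d-1,0]}$. The injectivity in Lemma \ref{hom} gives the vanishing required in (R2).

Let $K=K_0\in\ch'$. Form triangles $K_{j+1}\to FN_j\to K_j\to$ from right $F\cm$-approximations, for $0\le j\le d-2$. Then $K_j\in\ch'$ and $\Hom(F\cm,K_j[i])=0$ for $1\le i\le j$. So $K_{d-1}=FN_{d-1}$ with $N_{d-1}\in\cm$. Lifting the morphisms $K_{j+1}\to FN_j$ in turn and taking cones, we obtain $\widetilde K\in\cm*\cdots*\cm[d-1]$ with $F\widetilde K\simeq K$.

Now let $f\colon M_1\to M_0$ be a morphism of $\cm$ such that $L=\operatorname{coker}hf$ vanishes on $\cp$. The cocone $K$ of $Ff$ lies in $\ch'$. Lift $K\to FM_1$ to $\ct$, and then lift the resulting isomorphism $FY\simeq FM_0$. This gives triangles
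\begin{equation}\label{constr}
\widetilde K\to M_1\to Y\to,\qquad Y\to M_0\to A\to,
\end{equation}
in which $M_1\to Y\to M_0$ is $f$. Then $A\in\ca$ and $hA\simeq L$. For later use, note that
\begin{equation}\label{class}
[A]=[M_0]-[M_1]+\sum_{j=0}^{d-1}(-1)^j[N_j]\quad\text{in }K_0(\ct).
\end{equation}
Taking for $f$ a right $\cp$-approximation gives the first half of (R3). The second half is dual.

Let $X\in\ker F\cap\ct_{[-m,0]}$. If $m\le d$, then $X=0$, since $F$ is injective on $\End(X)$. Otherwise, the construction and \eqref{yoneda} give a morphism $X\to A$ with $A\in\ca$ and cocone in $\ker F\cap\ct_{[-m,-1]}$. By induction, $X\in\ca[l]*\cdots*\ca$ for some $l$. As $\ca$ is extension closed and $\Hom(\ca,\ca[<0])=0$, it is the heart of a bounded $t$-structure on $\ker F$. So the quadruple is regular.

Let $X,Y$ lie in its Higgs category $\ch$. Representing them in $\ct_{\le0}$ and $\ct_{\ge0}$ respectively, we see that the functor $\ct/\ker F\to\cc'$ is bijective on $\Hom(X,Y[i])$ for $i\le0$. Conflations $X'\to P\to X$ with $P\in\cp$ and the five lemma extend this to all $i$. Since $\ch$ generates $\ct/\ker F$, the functor is fully faithful. Its image contains $\ch'$, so it is dense.
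\end{proof}

\section{Reductions of Higgs categories and their range}

Let $(\ct,\cs,\cm,\cp)$ be $(d+1)$-regular, let $\cq=\add\cq\subseteq\cm$, and let $\beta\colon\ct\to\cv=\ct/\thick\cq$ be the projection. We begin with the case where $\cq$ is frozen.

\begin{Prop}\label{delete}
If $\cq\subseteq\cp$, then $(\cv,\cs,\beta\cm,\beta\cp)$ is regular. Its relative cluster category is $\cc/\thick\cq$, and its Higgs category $\ch_\cq$ is equivalent to $\ch/[\cq]$ as an extriangulated category. In particular, the stable category $\ch/[\cp]$ is equivalent to $(\ct/\thick\cp)/\cs$.
\end{Prop}
\begin{proof}
Regularity is Remark \ref{rem}(2). Both $\cv/\cs$ and $\cc/\thick\cq$ are the quotient of $\ct$ by $\thick(\cs\cup\cq)$. Write $\beta$ also for $\cc\to\cc/\thick\cq$. Lemma \ref{red}(1), applied in $\cc$, shows that $\beta$ induces a fully faithful exact functor $\ch/[\cq]\to\ch_\cq$ which is bijective on extension groups.

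For density, represent $X\in\ch_\cq$ in $\cz_{\beta\cp}\cap\cv_{[-n,0]}$ and use induction on $n$. The case $n=0$ is Lemma \ref{image}. For $n\ge1$ there is a conflation $X_1\to\beta M\to X$ with $M\in\cm$ and $X_1\in\cz_{\beta\cp}\cap\cv_{[1-n,0]}$. By induction, its first morphism is the image of a morphism $Y_1\to M$ of $\ch$. Choose an inflation $Y_1\to I$ with $I\in\cp$. The cone $Y$ of $Y_1\to M\oplus I$ lies in $\ch$, and $\beta Y\simeq X\oplus\beta I$ because $\beta I$ is injective. By Lemma \ref{red}(2), $X$ is the image of a summand of some $Y\oplus Q\in\ch$.
\end{proof}

From now on $d\ge2$. (For $d=1$ we have $\ch'_\cq=\ch$, and $\cq$ is projective there only if $\cq\subseteq\cp$.) Define $\cR$ and $\ch'_\cq$ as in the introduction, and put $\cs_\cq=\cs\cap(\thick\cq)^\perp$.

\begin{Thm}\label{main}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\ch'_\cq$ is Frobenius with projective-injective objects $\cR$.
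\item[(ii)] $\cR$ is functorially finite in $\cm$ and $\cs_\cq=\cs\cap{}^\perp(\thick\cq)$.
\end{itemize}
If they hold, then:
\begin{enumerate}
\item $(\ct,\cs_\cq,\cm,\cR)$ is $(d+1)$-regular, and $\ct/\cs_\cq\to\cc$ identifies its Higgs category with $\ch'_\cq$.
\item $(\cv,\cs_\cq,\beta\cm,\add\beta\cp)$ is $(d+1)$-regular. Its Higgs category $\ch_\cq$ and its relative cluster category satisfy
\[
\ch'_\cq/[\cq]\simeq\ch_\cq,\qquad(\ct/\cs_\cq)/\thick\cq\simeq\cv/\cs_\cq,
\]
as Frobenius extriangulated and as triangulated categories respectively.
\end{enumerate}
\end{Thm}
\begin{proof}
For $X\in\cf$, Lemma \ref{hom} shows that
\begin{equation}\label{perp}
X\in\cz_\cq\iff\Hom_\cc(X,\cq[i])=0\text{ for }0<i<d.
\end{equation}
For $X\in\cs$, the module $h(X[i])$ is obtained by applying $h$ to the $i$-th cohomology object of $X$. So $\cs_\cq$ is stable under truncation, and so is $\cs\cap{}^\perp(\thick\cq)$ by duality.

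Assume (ii). Then (R1) and (R2) hold for $(\ct,\cs_\cq,\cm,\cR)$. The module $(\cm/[\cR])(-,M)$ is finitely presented over $\cm/[\cp]$ and vanishes on $\cq$. By Lemma \ref{trunc}(1), it is $hA$ with $A\in\ca\cap\cs_\cq$. Together with the dual argument, this gives (R3).

The new quadruple has fundamental domain $\cf\cap\cz_\cq$. By \eqref{perp} and its dual, its Higgs category $\ch^\sharp$ is mapped into $\ch'_\cq$. By \eqref{perp} and Theorem \ref{higgs}, the exact functor $\ch^\sharp\to\ch'_\cq$ is an equivalence. Represent two objects of $\ch^\sharp$ by $X\in\ct_{\le0}$ and $Y\in\ct_{\ge0}$. Since $d\ge2$, Lemma \ref{hom} identifies $\Hom(X,Y[1])$ in both $\ct/\cs_\cq$ and $\cc$ with $\Hom_\ct(X,Y[1])$. So the equivalence is extriangulated. This proves (1), and hence (i). Statement (2) is Proposition \ref{delete} for the new quadruple, because $\beta\cR=\add\beta\cp$ by Lemma \ref{image}.

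Assume (i). As $\cm\subseteq\ch'_\cq$, the subcategory $\cR$ is functorially finite in $\cm$. For $M\in\cm$, choose a conflation $K\to R\to M$ in $\ch'_\cq$ with $R\in\cR$. Apply \eqref{constr} to $F=\tau$ and $R\to M$. We obtain $A\in\ca$ with $hA\simeq(\cm/[\cR])(-,M)$. By \eqref{perp}, $\widetilde K\in\cz_\cq$, so the two triangles give $\Hom(A,\cq[i])=0$ for $i\ge3$. In particular this holds for $i=d+1$. Every $B\in\ca\cap\cs_\cq$ is a quotient of such an $A$, and $\Hom(-,Q[d+1])$ is exact on $\ca$ for $Q\in\cq$. Hence $B\in{}^\perp(\thick\cq)$. This proves one inclusion in (ii), and the other is dual.
\end{proof}

\begin{Rem}
For a Calabi--Yau quadruple, the equality in (ii) follows from \eqref{serre}, and $\ch'_\cq$ is cut out by either of its two vanishing conditions. So Theorem \ref{main} contains Wu's reduction theorem for Higgs categories. Only the image of $\cq$ in $\cm/[\cp]$ has to be functorially finite. The category $\ct/\cs_\cq$ takes over the role played in \cite{W2} by the derived category of a dg enhancement of $\ch'_\cq$.
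\end{Rem}

The categories $\cc$ and $\ch$ do not depend on $\cm$, so we may vary it.

\begin{Lem}\label{crit}
Let $\cu$ be an idempotent complete $k$-linear triangulated category and $\cs$ a triangulated subcategory satisfying \eqref{serre}. Let $N$ be a silting object with $\dim\End(N)<\infty$. Suppose that each simple $\End(N)$-module is $\Hom(N,A)$ for some $A\in\cs$ with $\Hom(N,A[i])=0$ for $i\ne0$. Then $(\cu,\cs,\add N)$ is a $(d+1)$-Calabi--Yau triple.
\end{Lem}
\begin{proof}
For $X\in\cu_{\le0}$, the module $hX$ has finite length. By \eqref{yoneda}, a simple quotient of $hX$ is induced by a morphism $X\to A$. The cocone $X'$ lies in $\cu_{\le0}$, and $hX'$ is shorter than $hX$. Iterating, we find for each $X\in\cu$ a triangle $X'\to X\to Y\to$ with $X'\in\cu_{\le-1}$, where $Y$ is an iterated extension of objects $A[-i]$, $i\ge0$. This gives the $t$-structure, with co-aisle in $\cs$. It also shows that $hX\simeq hY$ is finite-dimensional, so $\cu$ is Hom-finite.
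\end{proof}

\begin{Cor}\label{range}
Let $(\ct,\cs,\cm,\cp)$ be a $(d+1)$-Calabi--Yau quadruple such that $\cm/[\cp]$ has an additive generator.
\begin{enumerate}
\item For each silting subcategory $\cn\supseteq\cp$, the quadruple $(\ct,\cs,\cn,\cp)$ is regular, and Theorem \ref{main} applies to every $\cq=\add\cq\subseteq\cn$.
\item If $d=2$, every rigid object of $\ch$ is the image of an object of such an $\cn$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) (Cf.\ \cite[Section 4]{IY}.) Work in $\cu=\ct/\thick\cp$. There the image of $\cm$ is $\add M$, and hence that of $\cn$ is $\add N$, for silting objects $M$ and $N$ \cite[Proposition 2.20]{AI}. Choose $n\ge1$ such that each of $M,N$ is an extension of shifts $[j]$, $|j|\le n$, of objects in the additive closure of the other.

Let $L$ be a simple $\End(N)$-module. Start from the cone of a presentation of $L$, and take cones of right $\add N[j]$-approximations for $j=1,\dots,4n$. We get $X$ with $\Hom(N,X)\simeq L$ and $\Hom(N,X[i])=0$ for $0\ne i\ge-4n$. Then $\Hom(M,X[i])=0$ for $-3n\le i<-n$. Let $X'\to X\to A$ be the truncation in the $t$-structure of $M$, with $A\in\cs$ in degrees $\ge-n$ and $X'$ in degrees $<-n$. Then $\Hom(N,X'[i])=0$ for $i\ge-2n$ and $\Hom(N,A[i])=0$ for $i<-2n$. So $A$ is as in Lemma \ref{crit}.

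Regularity now follows from Example \ref{cy} and Remark \ref{rem}(2). Condition (ii) of Theorem \ref{main} holds by \eqref{serre}, and because $\cn/[\cp]$ is Hom-finite with finitely many indecomposables.

(2) Represent the object by $Q\in\cf$. By the injectivity in Lemma \ref{hom}, $Q$ is presilting. Its image in $\cu$ lies in $\add M*\add M[1]$, so it has a Bongartz complement there \cite[Proposition 2.16]{Ai}. By Proposition \ref{delete} and Theorem \ref{higgs}, this complement is the image of some $Q'\in\cf$. By Lemma \ref{red}(1), $\add(\cp\cup\{Q,Q'\})$ is silting in $\ct$.
\end{proof}

The following is due to Tomonaga \cite{To} and Hanihara \cite{Ha} when $\cp=0$.

\begin{Cor}\label{change}
Suppose that $\ct$ is algebraic, and let $\cn$ be any $d$-cluster-tilting subcategory of $\ch$. Then there is a regular quadruple $(\ct',\cs',\cn,\cp)$ with relative cluster category $\cc$ and Higgs category $\ch$. So Theorem \ref{main} applies, in $\ct'$, to the subcategories of $\cn$.
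\end{Cor}
\begin{proof}
In a dg enhancement of $\cc$, take the full dg subcategory on $\cn$ and truncate its morphism complexes to degrees $\le0$. Let $\ct'$ be the homotopy category of the pretriangulated hull. The induced functor $\ct'\to\cc$ satisfies the hypotheses of Theorem \ref{converse}.
\end{proof}

\section{Cluster-tilting objects which do not lift}

Let $k$ be any field. A dg algebra $\Pi$ is \emph{$(d+1)$-Calabi--Yau} if it is smooth and $\mathrm{RHom}_{\Pi^e}(\Pi,\Pi^e)[d+1]\simeq\Pi$ as bimodules. This section proves the following theorem.

\begin{Thm}\label{counter}
For each $d\ge5$ there is a connective $(d+1)$-Calabi--Yau dg $k$-algebra $\Pi$ with $\dim H^0\Pi<\infty$, together with a $d$-cluster-tilting object of $\per\Pi/\pvd\Pi$ which is not the image of any silting object of $\per\Pi$.
\end{Thm}

\subsection{Graded symmetric algebras}
Let $E=\bigoplus_{i\ge0}E^i$ be a finite-dimensional graded algebra with $E^0=k^n$, regarded as a dg algebra with zero differential. Assume that $E$ has a non-degenerate graded symmetric trace $\tr\colon E^{d+1}\to k$. Let $e_i$ be the primitive idempotents of $E^0$ and $S_i=e_iE^0$ the simple modules. Inside $\cd(E)$, put
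\[
\ct=\thick E^0,\qquad\cs=\thick E\subseteq\ct,\qquad\cc=\ct/\cs.
\]
The bar resolution identifies $\mathrm{REnd}_E(E^0)$ with the completion of the tensor dg algebra $\Pi=T_{E^0}(D(E^{>0}[1]))$. This algebra is concentrated in degrees $\le0$, so $E^0$ is silting in $\ct$. The algebra $\End(E^0)$ is the completed tensor algebra of $DE^1$, modulo the relations dual to the product $E^1\otimes E^1\to E^2$. \emph{Assume that it is finite-dimensional.}

The trace gives a bimodule isomorphism $DE\simeq E[d+1]$, whence \eqref{serre}. The objects $A_j=D(Ee_j)\simeq e_jE[d+1]$ satisfy the hypothesis of Lemma \ref{crit}. So $(\ct,\cs,\add E^0)$ is a Calabi--Yau triple, and $E^0$ is $d$-cluster-tilting in $\cc$.

The completion of $\Pi$ is the product of the components of $\Pi$ for the internal grading coming from $E$. Its cohomology is finite-dimensional in each degree, so it is quasi-isomorphic to $\Pi$. Thus $\ct\simeq\per\Pi$ and $\cs\simeq\pvd\Pi$. The bimodule $\Pi$ has the finite twisted resolution $\Pi\otimes_{E^0}DE\otimes_{E^0}\Pi$, whose dual is $\Pi\otimes_{E^0}E\otimes_{E^0}\Pi$. Hence $\Pi$ is $(d+1)$-Calabi--Yau. This is the usual Koszul duality for Calabi--Yau algebras, cf.\ \cite{VdB}.

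It now suffices to find an autoequivalence $G$ of $\cc$ such that $GE^0$ does not lift. We use a graded form of the twist of Dugas \cite{Du}; see \cite{LL} for non-local algebras. The cancellation argument goes back to \cite{RZ}.

\begin{Lem}\label{twist}
Let $\Lambda\subseteq E$ be a self-injective graded subalgebra containing $E^0$. Suppose that $E=\Lambda\oplus K\oplus\omega$ as graded $\Lambda$-bimodules, where $K$ is projective, $\omega\simeq D\Lambda[-d-1]$, and $\tr$ vanishes on $\Lambda\oplus K$. Then $\cc$ has an autoequivalence $G$ with
\[
GS_i=\ker(X_i\to S_i),\qquad\text{where }X_i=S_i\otimes_\Lambda E.
\]
\end{Lem}
\begin{proof}
Unadorned tensor products are over $\Lambda$. The bimodule $\omega$ is invertible, and $E$ is projective over $\Lambda$ on both sides. Let $p\colon E\to\omega$ be the projection. The map $E\to\Hom_\Lambda(E,\omega)$, $a\mapsto p(a\,\cdot)$, is injective because $\tr$ is non-degenerate. It is bijective by dimension. So $\Hom_\Lambda(E,\Lambda)\simeq\omega^{-1}\otimes E$, and a dual basis gives a map of $E$-bimodules
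\[
\delta\colon E\to L'=E\otimes\omega^{-1}\otimes E\quad\text{with}\quad(p\otimes1\otimes1)\delta=1_E=(1\otimes1\otimes p)\delta.
\]
Let $\mu\colon L=E\otimes E\to E$ be the multiplication. Both $\mu$ and $\delta$ split as left and as right module maps. Hence $B=\ker\mu$ and $B'=\operatorname{coker}\delta$ are projective on each side, and $B\otimes_EB'$ is the only homology of the tensor product complex
\[
L\longrightarrow(L\otimes_EL')\oplus E\longrightarrow L'.
\]
Here $L\otimes_EL'=E\otimes E\otimes\omega^{-1}\otimes E$. As a bimodule map, the component $1\otimes\delta$ of the first arrow has a retraction, given by $p$ on the second factor. The component $\mu\otimes1$ of the second arrow has a section, given by inserting $1$. Decomposing the second factor, we get
\[
L\otimes_EL'\simeq L'\oplus L\oplus(E\otimes K\otimes\omega^{-1}\otimes E),
\]
and the last summand is a projective $E$-bimodule. By the Krull--Schmidt theorem, $B\otimes_EB'$ is the sum of $E$ and a projective graded bimodule. The same argument applies to $B'\otimes_EB$.

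Tensoring with $B$ or $B'$ preserves $\ct$ and $\cs$, and tensoring with a projective bimodule sends $\ct$ into $\cs$. So $G=-\otimes_EB$ is an autoequivalence of $\cc$.
\end{proof}

Here is a source of such algebras. Let $\Lambda$ be self-injective and $U$ a graded $\Lambda^0$-bimodule. Form the split square-zero extension $\Lambda'=\Lambda\ltimes K'$ with $K'=\Lambda\otimes_{\Lambda^0}U\otimes_{\Lambda^0}\Lambda$, and then the graded trivial extension
\begin{equation}\label{triv}
E=\Lambda'\ltimes D\Lambda'[-d-1].
\end{equation}
Its trace is evaluation at $1$. It has a decomposition as in Lemma \ref{twist}, with $K=K'\oplus DK'[-d-1]$.

\subsection{Local examples}

\begin{Prop}\label{local}
In Lemma \ref{twist}, suppose $E^0=k$ and $\Lambda=k[x]/(x^2)$ with $|x|=2$. Suppose $d\ge4$ and $\dim\Hom_\ct(k,k[j])\ge2$ for all $j<0$. Then $Gk$ is not the image of a silting object.
\end{Prop}
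\begin{proof}
Put $X=k\otimes_\Lambda E$. The exact sequence $0\to X[-2]\to E\to X\to0$ gives $X\simeq X[1]$ in $\cc$. For $j\ll0$, Lemma \ref{hom} gives
\[
\Hom_\cc(X,k[j])=\Hom_\ct(X,k[j])=\Hom_{\cd(\Lambda)}(k,k[j])=k.
\]
So $\Hom_\cc(X,k[j])$ is one-dimensional for all $j$.

Let $f(j)=\dim\Hom_\cc(k,k[j])$. We have $f(j)=0$ for $0<j<d$ and $f(j)\ge2$ for $j<0$. As $\cc$ is $d$-Calabi--Yau, also $f(j)\ge2$ for $j>d$. The triangle $Gk\to X\to k\to$ shows that $\Hom_\cc(Gk,k[j])\ne0$ whenever $f(j)=0$ or $f(j+1)\ge2$. This covers all $j\notin\{-1,0\}$.

Since $k$ is an indecomposable silting object, every silting subcategory of $\ct$ is $\add k[a]$ for some $a$ \cite[Theorem 2.26]{AI}. But $\Hom_\cc(k[a],k[j])$ vanishes for $d-1\ge3$ values of $j$. So $Gk\notin\add k[a]$.
\end{proof}

If a graded algebra $R$ is a retract of $E$, then $\Hom_{\cd(R)}(k,k[j])$ is a summand of $\Hom_\ct(k,k[j])$. We use this to check the hypothesis of Proposition \ref{local}.

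\begin{proof}[Proof of Theorem \ref{counter} for $d\ge7$]
Take \eqref{triv} with $\Lambda=k[x]/(x^2)$, $|x|=2$, and $U=k^2$ in degree $2$. The algebra $\Lambda'$ lives in degrees $0,2,4,6$. Hence $E^0=k$, $E^1=0$ and $\End(k)=k$. The algebra $R=k\ltimes U$ is a retract of $E$, and $\dim\Hom_{\cd(R)}(k,k[-j])=2^j$ for $j\ge0$. So Proposition \ref{local} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} for $d=6$]
Let $R=k[y]/(y^3)$ with $|y|=1$, and let
\[
W=k[s,t]/(s^2-st+t^2,\ s^3),\qquad\text{with basis }1,\ s,\ t,\ s^2,\ t^2,\ s^2t=st^2.
\]
In $W$ we have $t^3=0$. Make $W$ an $R$-bimodule, with $y$ acting by $s$ on the left and by $t$ on the right, and give $s^it^j$ the degree $2+i+j$. Let $w\mapsto\bar w$ exchange $s$ and $t$, and let $\langle w,w'\rangle$ be the coefficient of $s^2t$ in $w\overline{w'}$. This form is symmetric and non-degenerate, and satisfies $\langle rwr',w'\rangle=\langle w,r'w'r\rangle$.

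Consequently $E=R\oplus W\oplus DR[-7]$ is an associative graded algebra, where $w\cdot w'\in DR$ is the functional $r\mapsto\langle rw,w'\rangle$ and $DR$ annihilates $W\oplus DR$. Evaluation at $1$ is a non-degenerate symmetric trace of degree $7$. It is graded symmetric because $7$ is odd.

Let $x=1\in W$ and $z=s^2t\in W$, and let $(y^i)^*$ be the dual basis of $DR$. Then
\[
x^2=0,\qquad xz=zx=1^*,\qquad y^ix=s^i,\quad xy^i=t^i,\quad xy^ix=(y^{3-i})^*\quad(i=1,2).
\]
So, for $\Lambda=k[x]/(x^2)$, we have $E=\Lambda\oplus(\Lambda y\Lambda\oplus\Lambda y^2\Lambda)\oplus\Lambda z$ as required in Lemma \ref{twist}. Since $E^1=ky$ and $y^2\ne0$, the algebra $\End(k)$ has dimension $2$.

Finally, $R$ is a retract of $E$. The minimal resolution of $k$ over $R$ has generators of internal degrees $3j$ and $3j+1$ in homological degrees $2j$ and $2j+1$. Hence $\dim\Hom_{\cd(R)}(k,k[-j])=2$ for $j\ge0$, and Proposition \ref{local} applies.
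\end{proof}

\subsection{An example with two vertices}

\begin{proof}[Proof of Theorem \ref{counter} for $d=5$]
Let $\Lambda$ have radical square zero and basis $e_0,e_1,w,x$, where $w\in e_0\Lambda e_1$ has degree $2$ and $x\in e_1\Lambda e_0$ has degree $1$. Take \eqref{triv} with $U=e_1Ue_0\oplus e_0Ue_1$, where $e_1Ue_0=k^2$ is in degree $1$ and $e_0Ue_1=k^2$ is in degree $2$.

The socles of the indecomposable summands of $K'$ are spanned by elements $wuw\in e_0K'e_1$ of degree $5$ and $xvx\in e_1K'e_0$ of degree $4$. Hence $DK'[-6]\simeq K'$. It follows that $E^0=k^2$ and $E^1=e_1E^1e_0$. So $\End(E^0)$ is finite-dimensional and $\End(S_i)=k$.

The group $K_0(\ct)$ has basis $[S_0],[S_1]$. The module $S_0\otimes_\Lambda\omega$ is $S_1$ in degree $5$, and $S_1\otimes_\Lambda\omega$ is $S_0$ in degree $4$. From $E=\Lambda\oplus K\oplus\omega$ we get
\begin{align*}
[X_0]&=[S_0]+4([S_1]-[S_0])-[S_1]=-3[S_0]+3[S_1],\\
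[X_1]&=[S_1]-4([S_0]+[S_1])+[S_0]=-3[S_0]-3[S_1].
\end{align*}
Therefore $[e_0E]=[X_0]+[X_1]=-6[S_0]$ and $[e_1E]=[X_1]-[X_0]=-6[S_1]$. Thus $[A_j]=-6[S_j]$, and $K_0(\cc)=(\mathbb Z/6)^2$. In this group,
\begin{equation}\label{last}
[GS_0]=-4[S_0]+3[S_1]\notin\{\pm[S_0],\pm[S_1]\}.
\end{equation}

Suppose that $GE^0$ lifts to a silting object $N$. By Corollary \ref{range}(1), $(\ct,\cs,\add N,0)$ is regular. So $\tau$ is fully faithful on $\add N$, and we may write $N=N_0\oplus N_1$ with $\tau N_i\simeq GS_i$. Let $A'_0,A'_1$ be the simple objects of the corresponding heart. The Euler pairing $\chi\colon K_0(\ct)\times K_0(\cs)\to\mathbb Z$ satisfies
\[
\chi(S_i,A_j)=\delta_{ij}=\chi(N_i,A'_j).
\]
Formula \eqref{class} computes the class of a simple object of the heart from triangles in $\cc$ and the cluster-tilting subcategory alone. Applying $G$ to these triangles turns $[A_j]=-6[S_j]$ into $[A'_j]=-6[N_j]$ in $K_0(\ct)$.

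Write $[N_j]=\sum_ig_{ij}[S_i]$. The classes $[A_0],[A_1]$ generate $K_0(\cs)$ and are independent in $K_0(\ct)$, so $K_0(\cs)\to K_0(\ct)$ is injective. Hence $[A'_j]=\sum_ig_{ij}[A_i]$ in $K_0(\cs)$. It follows that $\sum_ig_{i0}^2=\chi(N_0,A'_0)=1$. So $[N_0]=\pm[S_i]$ for some $i$, which contradicts \eqref{last}.
\end{proof}

\end{document}
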